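\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hybrid lattices]{Pairs of hyperplanes that generate complex hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E40, 11F55}
\keywords{Complex hyperbolic lattices, hybrids, automorphic forms}

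\begin{abstract}
Hunt's hybrid construction forms a subgroup of $\U(n,1)$ from lattices in two
orthogonal hyperplanes of the ball. We give an inequality among volumes under
which a discrete hybrid is automatically a lattice. For every $n\ge3$, it
follows that each arithmetic lattice defined by a Hermitian form over a CM
field has a hybrid of finite index. In particular, there are cocompact hybrid
lattices in all these dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Gromov and Piatetski-Shapiro \cite{GPS} build real hyperbolic lattices by
gluing along totally geodesic hypersurfaces. Complex hyperbolic space of
dimension $n\ge2$ has no totally geodesic real hypersurfaces, and B.~Hunt
proposed a substitute, see \cite{P}: take lattices in two orthogonal complex
hyperplanes that are commensurable along the intersection, and form the group
they generate. This group is called a \emph{hybrid}. When is a hybrid a
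lattice, and which lattices arise in this way?

As far as we know, these questions have been studied only for $n=2$.
J.~Paupert \cite{P} found hybrids that are not discrete. Paupert and J.~Wells
\cite{PW} examined hybrids inside three Picard modular groups, where both
finite and infinite index occur. Wells \cite{W} showed that some of Mostow's
nonarithmetic lattices are virtually hybrids. We give a criterion that applies
in every dimension and requires no presentation or fundamental domain.

Let $V$ be a complex vector space with a Hermitian form of signature $(n,1)$,
linear in the first variable. For a subspace $U$ of signature $(m,1)$, let
$\B_U$ be the ball of negative lines in $U$. A \emph{hyperplane} is a subspace
of signature $(n-1,1)$. We embed $\SU(U)$ in $\U(V)$ by letting it act
trivially on $U^\perp$. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and let
$\omega=-dd^c\log(1-|x|^2)$ be the invariant K\"ahler form on the ball. For a
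discrete subgroup $A\subset\U(V)$ that preserves $U$, set
$$
\vol(A,U)=\frac1{|A^0|}\int_{A\backslash\B_U}\omega^m,
$$
where $A^0$ is the finite subgroup acting trivially on $\B_U$. Passing to a
subgroup of index $d$ multiplies this volume by $d$.

\begin{definition}\label{def}
Let $H_1\ne H_2$ be hyperplanes whose intersection $Z$ contains a negative
vector. Let $A_i\subset\U(V)$ be discrete groups preserving $H_i$. Let $C_1$ be
the stabilizer of $H_2$ in $A_1$, and $C_2$ the stabilizer of $H_1$ in $A_2$.
We call $(A_1,A_2)$ a {\rm crossing pair} if all the volumes $\vol(A_i,H_i)$
and $\vol(C_i,Z)$ are finite. Its {\rm densities} are
$$
w_i=\frac{\vol(C_i,Z)}{\vol(A_i,H_i)},\qquad i=1,2.
$$
\end{definition}

\begin{theorem}\label{criterion}
Let $n\ge2$ and let $(A_1,A_2)$ be a crossing pair with $w_1w_2>1$. If the
group generated by $A_1$ and $A_2$ is discrete, then it is a lattice in
$\U(V)$.
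\end{theorem}

Inside an arithmetic group discreteness is automatic, and for $n\ge3$ the
inequality can always be arranged. Let $E$ be a CM field with maximal totally
real subfield $F$. Let $W$ be a Hermitian space over $E$ that is isomorphic to
$V$ at one real place of $F$ and is definite at the others. Fix an
$\OO_E$-lattice $L\subset W$. A lattice in $\U(V)$ commensurable with $\SU(L)$
is said to be arithmetic of the \emph{first type}. Subspaces of $V$ defined
over $E$ are called \emph{rational}.

\begin{theorem}\label{main}
Let $n\ge3$, let $\Gamma$ be an arithmetic lattice of the first type, and let
$H_1$ be any rational hyperplane. The rational hyperplanes $H_2$ orthogonal to
$H_1$ form infinitely many orbits under $\Gamma\cap\SU(H_1)$. For all but
finitely many of these orbits, the hybrid
$$
\bigl\langle\,\Gamma\cap\SU(H_1),\ \Gamma\cap\SU(H_2)\,\bigr\rangle
$$
has finite index in $\Gamma$.
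\end{theorem}

For $n\ge3$ the lattice $\Gamma$ is cocompact exactly when $F\ne\Q$, so we have
the following.

\begin{corollary}
Let $n\ge3$. Every arithmetic lattice of the first type in $\U(n,1)$ has a
subgroup of finite index that is a hybrid of two lattices in $\SU(n-1,1)$. This
includes the Picard modular groups of all imaginary quadratic fields. Both
cocompact and noncocompact hybrid lattices exist in $\U(n,1)$.
\end{corollary}

The inequality $w_1w_2>1$ says, in effect, that some positive combination of the
two hyperplanes has positive self-intersection. That such positivity forces
finite index is the principle of the weak Lefschetz theorems of M.~Nori
\cite{N} and of T.~Napier and M.~Ramachandran \cite{NR}, and
Theorem~\ref{criterion} belongs to that family. Our proof uses the method of
H.~Aoki \cite{A}, applied to paramodular forms by Ibukiyama, Poor and Yuen
\cite{IPY}. One filters automorphic forms by their order along a divisor, and
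uses the symmetry to force zeros on the leading coefficient. Cusps and torsion
need no separate treatment in this approach.

Sections~2 and~3 prove Theorem~\ref{criterion}. Section~4 proves
Theorem~\ref{main}, together with a version for hyperplanes that meet at any
angle. Section~5 works out the coordinate hyperplanes over the Eisenstein
integers.

\section{Bounded Forms on the Ball}

A \emph{form of weight} $k\in\Z_{\ge0}$ on $\B_U$ is a holomorphic function $f$
on the cone of negative vectors of $U$ that is homogeneous of degree $-k$. Its
norm
$$
\|f\|(y)=|f(y)|\,|(y,y)|^{k/2}
$$
is a function on $\B_U$. In the coordinates of the unit ball,
$\|f\|^2=|f|^2(1-|x|^2)^k$. For $\Delta\subset\U(V)$, let $B_k(\Delta)$ be the
space of $\Delta$-invariant forms of weight $k$ on $\B_V$ with bounded norm.

\begin{lemma}\label{zeros}
Let $U$ have signature $(m,1)$ with $m\ge1$. Let $\Lambda$ be a torsion-free
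discrete group preserving $U$, with $\vol(\Lambda,U)<\infty$. Let $f\ne0$ be a
form of weight $k$ on $\B_U$ whose norm is bounded and $\Lambda$-invariant. Then
$$
\int_{\Lambda\backslash\dv f}\omega^{m-1}\le k\vol(\Lambda,U).
$$
For each $x\in\B_U$ there is a constant $c$, depending only on $x$ and
$\Lambda$, such that $\ord_xf\le ck$.
\end{lemma}

\begin{proof}
The manifold $X=\Lambda\backslash\B_U$ is complete and has finite volume. By
Cauchy's estimates at the origin and the homogeneity of the ball, $\|f\|^2$ has
bounded gradient. Hence so does $u_\varepsilon=\log(\|f\|^2+\varepsilon)$, for
each $\varepsilon>0$. The form
$$
T_\varepsilon=k\omega+dd^cu_\varepsilon
=dd^c\log\bigl(|f|^2+\varepsilon(1-|x|^2)^{-k}\bigr)
$$
is semipositive, because $\log|f|^2$ and $-k\log(1-|x|^2)$ are
plurisubharmonic. Choose compactly supported functions $0\le\chi_R\le1$ on $X$
that equal $1$ on an exhausting family of compact sets and satisfy
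$|d\chi_R|\le1/R$. Integration by parts gives
$$
\int_X\chi_R\,T_\varepsilon\wedge\omega^{m-1}
\le k\vol(\Lambda,U)+O_\varepsilon(1/R).
$$
Therefore the positive measure $T_\varepsilon\wedge\omega^{m-1}$ has mass at
most $k\vol(\Lambda,U)$. As $\varepsilon\to0$, the forms $T_\varepsilon$
converge weakly to the current of $\dv f$, by the Poincar\'e--Lelong formula.
This proves the inequality.

By Lelong's inequality, the mass of $\dv f$ in a fixed small ball about $x$ is
at least a positive constant times $\ord_xf$. This proves the last statement.
\end{proof}

The next lemma is the usual construction of Poincar\'e series. We use a
standard consequence of the Margulis lemma: a complete manifold of pinched
negative curvature whose thick part is compact has finite volume, see
\cite[\S10]{BGS}.

\begin{lemma}\label{poincare}
Let $\Delta\subset\U(V)$ be discrete and finitely generated, and let
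$x\in\B_V$. Suppose that, for each $k$, the order at $x$ is bounded on
$B_k(\Delta)\setminus\{0\}$. Then $\Delta$ is a lattice.
\end{lemma}

\begin{proof}
By Selberg's lemma, $\Delta$ has a torsion-free subgroup $\Delta'$ of finite
index $d$. For $0\ne f\in B_k(\Delta')$, the product of the $f\circ\delta$ over
$\delta\in\Delta'\backslash\Delta$ is a nonzero element of $B_{kd}(\Delta)$.
Thus $\ord_xf$ is bounded. A jet of fixed order at $x$ therefore determines $f$,
and $B_k(\Delta')$ is finite dimensional for every $k$.

Suppose that $\Delta'\backslash\B_V$ has infinite volume. Its thick part is not
compact, so it contains infinitely many points at mutual distance at least $1$.
Represent them by vectors $y_1,y_2,\dots$ of norm $-1$, and let
$\Omega=\bigcup_i\Delta'y_i$. The points of $\B_V$ given by the elements of
$\Omega$ are distinct and uniformly separated. Normalize the distance $\rho$ so
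that $|(y,y')|=\cosh\rho(y,y')$ for vectors of norm $-1$. Any ball of radius $R$
then contains $O(e^{2nR})$ of these points. It follows, for all large $k$, that
$$
\sup_{(y,y)=-1}\ \sum_{y'\in\Omega}|(y,y')|^{-k}<\infty,
\qquad
\sup_{y\in\Omega}\ \sum_{y'\in\Omega\setminus\{y\}}|(y,y')|^{-k}<1 .
$$
By the first inequality, the series
$f_i(y)=\sum_{\delta\in\Delta'}(y,\delta y_i)^{-k}$ belong to $B_k(\Delta')$.
By the second, every finite principal submatrix of $\bigl(f_i(y_j)\bigr)$ is
strictly diagonally dominant. The $f_i$ are thus linearly independent, a
contradiction.
\end{proof}

\section{Aoki's Method for Two Hyperplanes}

Let $(A_1,A_2)$ be a crossing pair and let $\Delta=\langle A_1,A_2\rangle$. Fix
a unit normal vector $v_1$ to $H_1$. A nonzero $f\in B_k(\Delta)$ has an order of
vanishing $j_i$ along each $\B_{H_i}$. For negative $y\in H_1$ we write
\begin{equation}\label{taylor}
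f(y+tv_1)=\phi(y)\,t^{j_1}+O(t^{j_1+1}),\qquad\phi\ne0 .
\end{equation}

\begin{lemma}\label{leading}
The coefficient $\phi$ is a form of weight $k+j_1$ on $\B_{H_1}$ whose norm is
bounded and $A_1$-invariant. Furthermore,
\begin{equation}\label{two}
w_1j_2\le k+j_1\qquad\text{and}\qquad w_2j_1\le k+j_2 .
\end{equation}
\end{lemma}

\begin{proof}
The homogeneity of $f$ gives the weight. On the circle $|t|^2=|(y,y)|/2$ we
have $|f(y+tv_1)|\ll|(y,y)|^{-k/2}$. Cauchy's estimate then shows that
$\|\phi\|$ is bounded. An element of $A_1$ multiplies $v_1$ by a scalar of
absolute value one, so $\|\phi\|$ is invariant.

The hyperplanes $\gamma H_2$, for $\gamma\in A_1/C_1$, are distinct from each
other and from $H_1$. Since $f$ is invariant under $A_1$, the holomorphic
function $f/t^{j_1}$ vanishes to order $j_2$ on each of them. Restricting it to
$t=0$, we obtain
$$
\dv\phi\ \ge\ j_2\sum_{\gamma\in A_1/C_1}\B_{\gamma Z}.
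$$
Let $\Lambda\subset A_1$ be torsion-free of finite index $d$. Modulo $\Lambda$,
the sum on the right has volume
$$
\sum_{\gamma\in\Lambda\backslash A_1/C_1}
[C_1:C_1\cap\gamma^{-1}\Lambda\gamma]\,\vol(C_1,Z)=d\vol(C_1,Z).
$$
Lemma~\ref{zeros} now gives
$j_2\,d\vol(C_1,Z)\le(k+j_1)\,d\vol(A_1,H_1)$, which is the first inequality in
(\ref{two}). The second follows on exchanging the two hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $0\ne f\in B_k(\Delta)$. From (\ref{two}) we have
$w_1w_2j_1\le w_1k+k+j_1$. Since $w_1w_2>1$, this gives
$$
j_1\le\frac{1+w_1}{w_1w_2-1}\,k .
$$
Fix $x\in\B_{H_1}$. By (\ref{taylor}) and Lemma~\ref{zeros},
$$
\ord_xf\le j_1+\ord_x\phi\le j_1+c\,(k+j_1),
$$
and the right side is bounded in terms of $k$. Each $A_i$ is a finite extension
of a lattice in $\operatorname{PU}(H_i)$, so $\Delta$ is finitely generated. If
$\Delta$ is discrete, Lemma~\ref{poincare} shows that it is a lattice.
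\end{proof}

\section{The Volume of a Rational Hyperplane}

We return to $E$, $F$, $W$ and $L$. Let $H=v^\perp$ be a rational hyperplane,
with $v\in W$. Put $\mathfrak a_v=\{\alpha\in E:\alpha v\in L\}$ and define the
\emph{height}
$$
N(H)=|N_{F/\Q}(v,v)|\cdot N_{E/\Q}(\mathfrak a_v).
$$
It does not depend on the choice of $v$. The following estimate is a form of
Siegel's mass formula.

\begin{lemma}\label{volume}
Let $W$ have dimension $r\ge3$, and let $\Gamma$ have finite index in $\SU(L)$.
As $H$ ranges over the rational hyperplanes,
$$
\vol\bigl(\Gamma\cap\SU(H),H\bigr)\asymp N(H)^{r-1},
$$
with constants that depend only on $L$ and $\Gamma$. The heights are unbounded,
and the hyperplanes of bounded height form finitely many $\Gamma$-orbits.
\end{lemma}

\begin{proof}
We may assume that $\Gamma=\SU(L)$. Let $G=\SU(W)$, viewed as a group over $F$.
For a prime $\pp$ of $F$, let $K_\pp\subset G(F_\pp)$ be the stabilizer of
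$L_\pp$. Scale $v$ so that $\mathfrak a_v$ lies in a fixed set of
representatives of the ideal classes of $E$, and put $a=(v,v)$. Then
$N(H)\asymp|N_{F/\Q}\,a|$.

The stabilizer $G_v=\SU(H)$ is simply connected, absolutely almost simple, and
noncompact at the distinguished real place. It therefore has strong
approximation \cite[Theorem~7.12]{PR}, and its Tamagawa number is one
\cite{Weil}. The quotient $G/G_v$ is the quadric $X_a=\{x:(x,x)=a\}$. Fix gauge
forms on $G$ and on $W$. Give $X_a$ the quotient of the gauge form of $W$ by the
differential of $x\mapsto(x,x)$. These choices determine a gauge form on $G_v$.
Write $\mu$ for the associated local measures. Up to a constant depending only
on $F$, the covolume of $\Gamma\cap G_v$ in $G_v(F\otimes\mathbb R)$ is
$$
\prod_\pp\mu(K_\pp\cap G_v)^{-1}=\prod_\pp\frac{\mu(K_\pp v)}{\mu(K_\pp)} .
$$
At a real place $\sigma$, scaling by $|a|_\sigma^{1/2}$ identifies $X_{\pm1}$
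with $X_a$ and multiplies the measure by $|a|_\sigma^{r-1}$. Hence the measure
on $G_v(F_\sigma)$ is $|a|_\sigma^{1-r}$ times a fixed Haar measure on
$\SU(r-2,1)$ or $\SU(r-1)$. We conclude that
\begin{equation}\label{siegel}
\vol\bigl(\Gamma\cap\SU(H),H\bigr)
=c_L\,|N_{F/\Q}\,a|^{r-1}\prod_\pp\mu(K_\pp v),
\end{equation}
with $c_L>0$ independent of $v$. We must bound the product above and below.

There is a finite set $S$ of primes, independent of $v$, with the following
properties. A prime $\pp\notin S$ is odd and unramified in $E$, the lattice
$L_\pp$ is unimodular and has measure one, and $v$ is primitive in $L_\pp$. Here
primitive means that $v$ generates a free direct summand of rank one over
$\OO_E\otimes\OO_{F_\pp}$.

Let $\pp\notin S$. By Witt's theorem for unimodular lattices, $\U(L_\pp)$ is
transitive on the primitive vectors of norm $a$. The same is true of $K_\pp$.
Indeed, $v$ lies in a unimodular sublattice of rank at most $2<r$, and the
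determinant can be corrected on its complement. Let $q$ be the norm of $\pp$,
and put $\eta=1$ if $\pp$ splits in $E$ and $\eta=-1$ otherwise. Counting
primitive solutions modulo $\pp$ gives
$$
\mu(K_\pp v)=
\begin{cases}
1-(\eta q)^{-r},&\text{if }\pp\nmid a,\\
\bigl(1-(\eta q)^{-r}\bigr)\bigl(1-(\eta q)^{1-r}\bigr),&\text{if }\pp\mid a.
\end{cases}
$$
Since $r\ge3$, the product over $\pp\notin S$ lies between two positive
constants.

Let $\pp\in S$. Then $v$ stays in a fixed compact subset of the open set
$W_\pp^\circ$ of vectors that generate a free $E\otimes F_\pp$-module of rank
one. The map $x\mapsto(x,x)$ is a submersion on $W_\pp^\circ$. At each point,
the Lie algebra of $G$ maps onto the tangent space of the fiber. This may be
checked over an algebraic closure, where it holds because
$\operatorname{SL}_r$, for $r\ge3$, is transitive on the pairs consisting of a
nonzero vector and a nonzero covector with a given pairing. By the implicit
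function theorem and compactness, $K_\pp v$ contains all points of
$X_a(F_\pp)$ within a fixed distance of $v$. It is also contained in a fixed
compact subset of $W_\pp^\circ$. Thus $\mu(K_\pp v)\asymp1$, and the estimate
follows from (\ref{siegel}).

Suppose that $N(H)$ is bounded. Then $v$ lies in a fixed lattice, and $a$ lies
in a fixed fractional ideal and has bounded norm. After multiplying $v$ by a
unit of $F$, we are left with finitely many values of $a$. Each closed orbit
$X_a$ contains finitely many $\Gamma$-orbits of lattice points, by the theorem
of Borel and Harish-Chandra \cite[Theorem~6.9]{BHC}.

Finally, fix a split prime $\pp\notin S$. By weak approximation there are
vectors $v\in W$ that are positive at the distinguished place and arbitrarily
close to a primitive isotropic vector of $L_\pp$. The ideal
$(v,v)\,\mathfrak a_v\bar{\mathfrak a}_v$ has bounded denominator and is
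divisible by an arbitrarily high power of $\pp$. Hence the heights are
unbounded.
\end{proof}

A rational subspace $Z\subset H_1$ of signature $(n-2,1)$ is a rational
hyperplane of $H_1$. We write $N(Z)$ for its height with respect to the lattice
$L\cap H_1$.

\begin{proposition}\label{angles}
Let $n\ge3$, let $\Gamma$ be arithmetic of the first type, and let $H_1$ be a
rational hyperplane. There is a constant $c>0$ with the following property. If
$H_2\ne H_1$ is a rational hyperplane, if $Z=H_1\cap H_2$ contains a negative
vector, and if
$$
N(Z)^{2n-2}>c\,N(H_2)^n,
$$
then $\Gamma\cap\SU(H_1)$ and $\Gamma\cap\SU(H_2)$ generate a subgroup of
finite index in $\Gamma$.
\end{proposition}

\begin{proof}
We may replace $\Gamma$ by $\Gamma\cap\SU(L)$. Put $A_i=\Gamma\cap\SU(H_i)$. The
group $C_1$ fixes $H_1^\perp$ pointwise. It acts on the line $H_2^\perp$ through
units of $E$ of relative norm one, and these are roots of unity. The kernel of
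this action is $\Gamma\cap\SU(Z)$. Thus $C_1$, and likewise $C_2$, contains
$\Gamma\cap\SU(Z)$ with bounded index.

Apply Lemma~\ref{volume} to $H_2\subset W$, with $r=n+1$. Apply it again to
$Z\subset H_1$, with $r=n\ge3$ and the subgroup $A_1$ of finite index in
$\SU(L\cap H_1)$. Since $H_1$ is fixed, we find that $(A_1,A_2)$ is a crossing
pair with
$$
w_1\asymp N(Z)^{n-1},\qquad w_2\asymp\frac{N(Z)^{n-1}}{N(H_2)^n}.
$$
For $c$ large enough, the hypothesis gives $w_1w_2>1$. The group
$\langle A_1,A_2\rangle\subset\Gamma$ is discrete, so it is a lattice by
Theorem~\ref{criterion}. It therefore has finite index in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may again assume that $\Gamma\subset\SU(L)$. The rational hyperplanes
orthogonal to $H_1$ are the $H_2=v^\perp$ with $v\in H_1$ rational and positive.
They correspond bijectively to the rational hyperplanes $Z=H_1\cap v^\perp$ of
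$H_1$. Both heights are computed from the same vector $v$, so $N(Z)=N(H_2)$. The
hypothesis of Proposition~\ref{angles} becomes
$$
N(Z)^{n-2}>c .
$$
By Lemma~\ref{volume} applied to $H_1$, there are infinitely many orbits of such
$Z$, and this inequality holds for all but finitely many of them.
\end{proof}

\section{An Example: Coordinate Hyperplanes over the Eisenstein Integers}

Theorem~\ref{main} says nothing about a given pair of small height, but the
densities can sometimes be computed exactly. Let $\Eis=\Z[e^{2\pi i/3}]$, and
let $I_{n,1}$ be $\Eis^{n+1}$ with the form $|x_1|^2+\dots+|x_n|^2-|x_0|^2$. For
$i=1,2$, let $A_i\cong\U(I_{n-1,1})$ be the subgroup of $\U(I_{n,1})$ that fixes
the coordinate vector $e_i$, and let $H_i=e_i^\perp$.

\begin{proposition}
For $3\le n\le8$ we have $w_1=w_2=9-n$. Consequently $\langle A_1,A_2\rangle$
has finite index in $\U(I_{n,1})$ for $3\le n\le7$.
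\end{proposition}

\begin{proof}
Let $D_m$ be the reduced divisor in the ball of $I_{m,1}$ formed by the
hyperplanes $e^\perp$ with $(e,e)=1$. An indefinite unimodular Eisenstein lattice
is determined by its signature \cite[Theorem~7.1]{Al}. Hence $\U(I_{m,1})$ is
transitive on the vectors $e$ for $m\ge2$. It follows that $w_i$ is the ratio of
the volume of $D_{n-1}$ to the volume of the ball, both taken modulo a neat
subgroup of finite index.

We use Scheithauer's Borcherds product of weight $6$ for the even lattice of
genus $I\!I_{14,2}(3^{-8})$, the lift of $\eta(\tau)^{-6}\eta(3\tau)^{-6}$, see
\cite{S}. Its zeros are simple. They are orthogonal to the lattice vectors of
norm $2$ and to the dual vectors of norm $2/3$. This lattice is $I_{7,1}$ with
the form $2\operatorname{Re}(x,y)$, and the vectors in question are the $e$ and
the $e/\sqrt{-3}$ with $(e,e)=1$. Each component of $D_7$ accounts for six pairs
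of opposite vectors. The restriction of the product to the ball is therefore a
modular form $\Phi_7$ of weight $6$ with divisor $6D_7$.

Two distinct components of $D_m$ meet only if they are orthogonal, since their
normal vectors must have an inner product of absolute value less than one.
Divide $\Phi_m$ by the sixth power of a linear form defining one component, and
restrict to that component. By descending induction we obtain modular forms
$\Phi_m$, with characters of finite order, of weight $6(8-m)$ and divisor
$6D_m$.

For $m\ge2$ the Baily--Borel boundary has codimension at least two, and the
volumes are intersection numbers of the line bundle of weight one \cite{M}.
Therefore equality holds in Lemma~\ref{zeros} for $\Phi_m$, and the ratio of
volumes is $8-m$. Take $m=n-1$ and apply Theorem~\ref{criterion}.
\end{proof}

\section{Final Remarks}

The exponent $n-2$ in the proof of Theorem~\ref{main} shows why the plane is
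different. For $n=2$ the intersection $\B_Z$ is a point, whose volume cannot
grow with the height. Theorem~\ref{criterion} remains valid there, but we do not
know whether every arithmetic lattice of the first type in $\U(2,1)$ is
virtually a hybrid. The criterion is also silent for the coordinate hyperplanes
of $I_{8,1}$, where $w_1w_2=1$.

Part of the interest of hybrids lies in the hope of finding new nonarithmetic
lattices, and we construct none. Theorem~\ref{criterion} does not assume
arithmeticity, however. For any candidate pair with $w_1w_2>1$, only
discreteness remains to be proved.

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, \emph{New complex- and quaternion-hyperbolic reflection groups}, Duke Math. J. \textbf{103} (2000), 303--333.

\bibitem{A} H. Aoki, \emph{Estimating Siegel modular forms of genus 2 using Jacobi forms}, J. Math. Kyoto Univ. \textbf{40} (2000), 581--588.

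\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.

\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. \textbf{75} (1962), 485--535.

\bibitem{GPS} M. Gromov and I. Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1988), 93--103.

\bibitem{IPY} T. Ibukiyama, C. Poor and D. S. Yuen, \emph{Jacobi forms that characterize paramodular forms}, Abh. Math. Semin. Univ. Hambg. \textbf{83} (2013), 111--128.

\bibitem{M} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. \textbf{42} (1977), 239--272.

\bibitem{NR} T. Napier and M. Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998), 375--396.

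\bibitem{N} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem{P} J. Paupert, \emph{Non-discrete hybrids in $\SU(2,1)$}, Geom. Dedicata \textbf{157} (2012).

\bibitem{PW} J. Paupert and J. Wells, \emph{Hybrid lattices and thin subgroups of Picard modular groups}, Topology Appl. \textbf{269} (2020).

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{S} N. R. Scheithauer, \emph{On the classification of automorphic products and generalized Kac--Moody algebras}, Invent. Math. \textbf{164} (2006), 641--678.

\bibitem{Weil} A. Weil, \emph{Adeles and Algebraic Groups}, Birkh\"auser, 1982.

\bibitem{W} J. Wells, \emph{Non-arithmetic hybrid lattices in $\operatorname{PU}(2,1)$}, Geom. Dedicata \textbf{208} (2020).

\end{thebibliography}

\end{document}
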